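# Joint Transmission and Delay-Doppler Sensing: Channel Capacity Under an Ambiguity Function Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source is considered whose codewords must carry a message over a memoryless channel and also serve as radar waveforms. Sensing distortion is measured by the tail of the sidelobe distribution of the full delay-Doppler ambiguity function, which governs false alarms at a matched filter. Although this constraint involves $n^2$ quadratic forms in $n$ symbols, it is shown to reduce to a single-letter cost constraint. For the Gaussian channel the capacity-distortion function is $\log(1+\rho(1-\sqrt{1-D}))$ at every signal-to-noise ratio $\rho$, and superimposing data on a deterministic radar waveform is optimal. The converse rests on a structure theorem: in every code with a thumbtack ambiguity function, almost all sidelobes are Gaussian once $o(n)$ nats about the codeword are revealed. It is also shown that every reliable code of positive rate has peak sidelobe power at least of order $\log n$ times the average. At capacity, the least possible ratio is $\log n$ times a factor that tends to one at high signal-to-noise ratio.

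**Keywords:** ambiguity function, capacity-distortion function, integrated sensing and communication, peak sidelobe level, superimposed training

## I. Introduction

We study how much information a waveform can carry while remaining a good probe of a moving scene. An active sonar or radar that transmits $x\in\mathbb C^n$ receives the echo
$$\sum_\lambda S_\lambda T_\lambda x+Z,$$
where $T_\lambda$ is a delay-Doppler shift and the state $S_\lambda$ is the reflectivity of cell $\lambda$. A matched filter estimates the state by correlating the echo with shifts of $x$. Each reflector then leaks into the other cells through the sidelobes of Woodward's ambiguity function $x^*T_\lambda x$ [4].

Zhang, Vedantam and Mitra [1] introduced the capacity-distortion function, with sonar as a motivation. They showed that for a memoryless state, a sensing requirement is a cost on input letters. Later work treats memoryless echoes [2] and independent blocks of a multi-antenna channel [3]. At low mobility, a bound on the integrated sidelobes of a multicarrier signal likewise becomes a fourth-moment cost; see [5] and its references. The full ambiguity function has no such decomposition, since each of its $n^2$ values depends on the whole codeword.

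Work on that function has mostly concerned particular ensembles. The closest is that of Zhang *et al.* [6], who compute mean-square sidelobes for independent symbols under any orthonormal modulation. Wu *et al.* [7] include pilots, and Aditya *et al.* [8] give upper bounds for coded signals. The effect of coding is listed as an open direction in [9]. Welch-type lower bounds [10] hold for arbitrary sets of sequences, but over the full plane they remain at the order of the average sidelobe power, however large the set.

Two extremes are familiar. Alltop's cubic-phase sequence [11] has essentially flat sidelobes and carries no information. Random sequences carry information and have noise-like sidelobes [12], [13]. The question is whether some structured code can offer the rate of the latter with the sidelobes of the former.

We answer this question by finding the exact tradeoff. Every thumbtack code splits into a part that carries only $o(n)$ nats, and so acts as a pilot, and a remainder that makes the sidelobes Gaussian. If the pilot has a fraction $q$ of the power, the Gaussian component has average power $1-q^2$, whatever the code. This gives a single-letter formula for every finite-input memoryless channel and for the Gaussian channel. A separate argument determines the order of the peak sidelobe at every positive rate.

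Conditioning on a weak Gaussian observation is Eldan's stochastic localization [14], in the form given by El Alaoui and Montanari [15]. Gaussianity of most *random* projections goes back to Sudakov and to Diaconis and Freedman [16]. Here the forms are fixed and the code may be designed against them. The new step is an approximate Stein identity for the posterior distribution.

Section II formulates the problem. Section III states the capacity-distortion function and proves achievability, and Section IV proves the converse. Section V gives examples, Section VI treats the peak sidelobe, and Section VII concludes.

## II. Basic Problem Formulation

Logarithms are natural. The block length $n$ tends to infinity through primes, and time indices lie in $\mathbb Z_n$. We write $|\cdot|_F$, $\|\cdot\|$ and $\|\cdot\|_1$ for the Frobenius, operator and trace norms. The symbol $\lesssim$ hides constants independent of $n$.

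*Channel:* A memoryless channel with a finite input alphabet $\mathcal X\subset\mathbb C$ and any output alphabet. A memoryless channel state may be averaged into the transition law, as in [1]. We assume that some distribution on $\mathcal X$ has mean zero and power one.

*Shifts:* For $\lambda=(\tau,\nu)\in\mathbb Z_n^2$ and $\omega=e^{2\pi i/n}$, let $(T_\lambda x)_k=\omega^{\nu k}x_{k+\tau}$. Up to phase factors, $T_\lambda T_\mu=T_{\lambda+\mu}$ and $T_\lambda^*=T_{-\lambda}$. Also $\operatorname{tr}T_\lambda=0$ for $\lambda\ne0$. The shifts therefore form an orthogonal basis of the matrices, which gives Moyal's identity
$$\sum_\lambda \operatorname{tr}(T_\lambda B)\,\overline{\operatorname{tr}(T_\lambda B')}=n\operatorname{tr}(BB'^*).\tag{1}$$

*Sidelobes:* The normalized ambiguity function and its peak sidelobe are
$$A_\lambda(x)=\sqrt n\,\frac{x^*T_\lambda x}{|x|^2},\qquad K(x)=\max_{\lambda\ne0}|A_\lambda(x)|.$$
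The mainlobe is $A_0=\sqrt n$. By (1), the average of $|A_\lambda|^2$ over $\lambda\neq0$ is $n/(n+1)$ for every $x$. A designer can thus change only how the sidelobe power is distributed.

*Codes:* Let $\mathbf X$ be the codeword of a uniformly chosen message. A sequence of codes is *reliable* if its average error probability tends to zero. It is *thumbtack* if, uniformly over its codewords,
$$|x|^2=n(1+o(1)),\qquad K(x)\le n^{o(1)}.\tag{2}$$

*Distortion:* For a uniform nonzero cell $\Lambda$ independent of $\mathbf X$, let
$$F(r)=\limsup_{n\to\infty}\Pr\big[|A_\Lambda(\mathbf X)|^2>r\big],$$
$$\bar d=\inf\{D>0:\ F(r)\le e^{-r/D}\text{ for all large }r\}.$$
When leakage from one reflector dominates the noise, $F(r)$ is the false-alarm probability at normalized threshold $r$. A small false-alarm probability $\epsilon$ is obtained with a threshold of about $\bar d\log(1/\epsilon)$. So $\bar d$ is the effective power of the sidelobes. It equals $1$ for i.i.d. zero-mean symbols and $0$ for Alltop's sequence.

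*Capacity-distortion function:* A pair $(R,D)$ is achievable if, for every $\eta>0$, some reliable thumbtack sequence has rate at least $R-\eta$ and $\bar d\le D+\eta$. We let $C(D)$ be the supremum of such $R$.

## III. The Capacity-Distortion Function and Proof of Achievability

**Theorem 1.** *For $0\le D\le1$,*
$$C(D)=\max_{P_{UX}\in\mathcal P_D}I(X;Y|U),\tag{3}$$
*where $U-X-Y$ is a Markov chain, $U$ takes at most six values, and*
$$\mathcal P_D=\Big\{P_{UX}:\ \mathbf EX=0,\ \ \mathbf E|X|^2=1,\ \ \mathbf E\big|X-\mathbf E[X|U]\big|^2\le1-\sqrt{1-D}\Big\}.$$
*For $D>1$, $C(D)=C(1)$.*

The conditional mean $\mathbf E[X|U]$ is the pilot. The conditional variance takes the place of the estimation cost of [1].

We use Weil's bound [17, Thm. 5.38]: if $n>3$ is prime and $f$ is a polynomial over $\mathbb Z_n$ of degree 1, 2 or 3, then $|\sum_k\omega^{f(k)}|\le2\sqrt n$.

*Proof of achievability:* Fix $P_{UX}\in\mathcal P_D$ and realize $U$ as a step function of a uniform $\theta\in\mathbb R/\mathbb Z$. Convolve $\theta\mapsto P_{X|U(\theta)}$ with a Fejér kernel. This gives distributions $P_\theta$ whose entries are trigonometric polynomials in $\theta$. Their mean $\mu(\theta)$ and power $e(\theta)$ satisfy $\int\mu=0$ and $\int e=1$. Put $q=\int|\mu|^2$.

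As the order of the kernel grows, $q\to\mathbf E|\mathbf E[X|U]|^2\ge\sqrt{1-D}$ and $I(X;Y|\theta)\to I(X;Y|U)$. It therefore suffices to achieve every rate below $I(X;Y|\theta)$ with $\bar d\le1-q^2$, for a fixed order.

Let $\theta_k=k^3/n \bmod 1$, and draw the symbols $X_k\sim P_{\theta_k}$ independently. Write $\mu_k=\mu(\theta_k)$ and $e_k=e(\theta_k)$. For each fixed trigonometric polynomial $f$, uniformly in $\tau\ne0$,
$$\frac1n\sum_kf(\theta_k,\theta_{k+\tau},\theta_{k+2\tau})=\int f+O(n^{-1/2}).\tag{4}$$
Indeed, the nonconstant coefficients of $\sum_{j=0}^2h_j(k+jτ)^3$ are $\sum h_j$, $3\tau\sum jh_j$ and $3\tau^2\sum j^2h_j$. They all vanish only if $h\equiv0 \pmod n$, so Weil's bound applies to every nonconstant term of $f$.

Let $\Xi_k=\bar X_kX_{k+\tau}$ and split
$$n^{-1/2}\mathbf X^*T_\lambda\mathbf X=n^{-1/2}\sum_k\omega^{\nu k}\,\mathbf E\Xi_k+N_\lambda .$$
The first term is $O(1)$, uniformly in $\lambda\neq0$. For $\tau\ne0$ it is a fixed combination of sums with phases $h'(k+\tau)^3-hk^3+\nu k$. Here $h,h'\ne0$ because $\int\mu=0$, so each phase has degree 2 or 3. For $\tau=0$ the phases are $hk^3+\nu k$ with $\nu\ne0$.

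For $\tau\ne0$, the variable $\Xi_k$ shares a symbol only with $\Xi_{k\pm\tau}$. We have
$$\operatorname{Var}\Xi_k=e_ke_{k+\tau}-|\mu_k\mu_{k+\tau}|^2,$$
$$\operatorname{Cov}(\Xi_{k+\tau},\Xi_k)=\mu_k\mu_{k+2\tau}\,\overline{\big(\mathbf EX_{k+\tau}^2-\mu_{k+\tau}^2\big)}.$$
By (4), their averages over $k$ tend to $1-q^2$ and $0$. Hence $\mathbf E|N_\lambda|^2\to1-q^2$.

Next, $\mathbf EN_\lambda^2=\frac1n\sum_k\omega^{2\nu k}(b_k+\omega^{\nu\tau}b_k')$, with $b_k,b_k'$ bounded and independent of $\nu$. By Parseval's identity this tends to zero outside a vanishing fraction of cells. Cumulants of order $j\ge3$ are $O(n^{1-j/2})$, since only $O(n)$ tuples of the $\Xi_k$ are connected through shared symbols. Thus $N_\Lambda$ converges in law to $\mathcal{CN}(0,1-q^2)$. Since $|\mathbf X|^2/n\to1$ in probability, there is a constant $c$ with
$$\limsup_n\Pr\big[|A_\Lambda(\mathbf X)|^2>r\big]\le\Pr\big[c+\sqrt{1-q^2}\,|G|\ge\sqrt r\big],\qquad G\sim\mathcal{CN}(0,1).\tag{5}$$
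Changing one symbol changes $\mathbf X^*T_\lambda\mathbf X$ by $O(1)$. The bounded-differences inequality and a union bound give $K(\mathbf X)\le\log n$ with probability tending to one.

Now draw the codewords independently from this law. The information density is a sum of independent terms of bounded variance. Its normalized mean tends to $I(X;Y|\theta)$, because the $\theta_k$ are equidistributed. So at any smaller rate, with probability tending to one, the code has vanishing error probability and only a vanishing fraction of its codewords violates (2).

By Markov's inequality, with probability at least $1/2$ the code's false-alarm probability is at most $4r^2$ times the ensemble average for all integers $r\ge1$. Choose a code with all these properties and delete the offending codewords. By (5), $\bar d\le1-q^2$. ∎

## IV. Proof of Converse

The converse follows from a structure theorem that involves no channel. Let $\alpha=(\lambda,\zeta)$, where $\lambda$ is a uniform nonzero cell and $\zeta$ is uniform on the unit circle, independently of everything else. Write $\mathbf E_\alpha$ for the average over $\alpha$ alone, and put $Q_\alpha=\sqrt2\operatorname{Re}(\zeta A_\lambda(\mathbf X))$.

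**Theorem 2.** *Let $\mathbf X\in\mathbb C^n$ be any finitely supported random vector with $|\mathbf X|^2=n$ and $K(\mathbf X)\le K_n=n^{o(1)}$. There is a random variable $V$ with $I(\mathbf X;V)=o(n)$ for which*
$$q=|\mathbf E[\mathbf X|V]|^2/n,\qquad\sigma_\alpha^2=\operatorname{Var}(Q_\alpha\,|\,V,\alpha)$$
*have the following properties.*

1. *The conditional law of $Q_\alpha$ given $(V,\alpha)$ approaches the Gaussian law with the same mean and variance, in bounded-Lipschitz distance and in probability.*
2. *The variances $\sigma_\alpha^2$ are uniformly integrable.*
3. *$\mathbf E_\alpha\sigma_\alpha^2-(1-q^2)\to0$ in probability.*

*Proof of the converse:* Take a reliable thumbtack sequence of rate $R$ with $\bar d\le D$. Apply Theorem 2 to $\sqrt n\,\mathbf X/|\mathbf X|$, which is within $o(\sqrt n)$ of $\mathbf X$. We claim that $(1-q^2-D)^+\to0$ in probability.

Otherwise, by property 3, there is $\epsilon>0$ with $\Pr[\mathbf E_\alpha\sigma_\alpha^2\ge D+2\epsilon]\ge\epsilon$ along a subsequence. Then $\mathbf E(\sigma_\alpha^2-D-\epsilon)^+\ge\epsilon^2$. By property 2, $\Pr[\sigma_\alpha^2>D+\epsilon]\ge c$ for some $c>0$. The two-sided tail of a Gaussian is smallest at mean zero, and $Q_\alpha^2\le2|A_\lambda|^2$. So property 1 gives
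$$F(r)\ge c\,\Pr\big[|\mathcal N(0,D+\epsilon)|>\sqrt{2r}+1\big]\quad\text{for all }r.$$
This forces $\bar d\ge D+\epsilon$, a contradiction.

Let $J$ be a uniform time index, and put $U=(V,J)$. Since $V-\mathbf X-\mathbf Y$ is a Markov chain and the channel is memoryless, Fano's inequality gives
$$R\le\tfrac1nI(\mathbf X;V)+\tfrac1nI(\mathbf X;\mathbf Y|V)+o(1)\le I(X_J;Y_J|U)+o(1).\tag{6}$$
The claim gives
$$\mathbf E\big|X_J-\mathbf E[X_J|U]\big|^2=1-\mathbf Eq+o(1)\le1-\sqrt{(1-D)^+}+o(1).\tag{7}$$
Also $\mathbf E|X_J|^2\to1$. Finally $\mathbf EX_J\to0$, because every codeword satisfies
$$\Big|\sum_kx_k\Big|^2=\sum_\tau x^*T_{(\tau,0)}x\le n^{3/2+o(1)}.$$

The complex mean, power, variance and mutual information of an input distribution range over a compact subset of $\mathbb R^5$. Their averages over $U$ lie in its convex hull. Pass to a limit point and apply Carathéodory's theorem to obtain (3) as an upper bound, with six values of $U$. The same compactness removes the slack $\eta$ in the definition of $C(D)$. ∎

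*Proof of Theorem 2:* Write $X$ for $\mathbf X$ and $K=\max(K_n,1)$. Identify $\mathbb C^n$ with $\mathbb R^{2n}$, with $\langle x,y\rangle=\operatorname{Re}x^*y$. Define the symmetric operator and the quadratic form
$$M_\alpha=(\zeta T_\lambda+\bar\zeta T_\lambda^*)/\sqrt2,\qquad Q_\alpha(x)=\langle x,M_\alpha x\rangle/\sqrt n,$$
so that $Q_\alpha=Q_\alpha(X)$. For $\beta=(\lambda',\zeta')$ with $\lambda'\ne\pm\lambda$, the product $M_\alpha M_\beta$ is a combination of four nonzero shifts. Hence
$$\operatorname{tr}(M_\alpha M_\beta)=0,\qquad|\langle M_\alpha X,M_\beta X\rangle|\lesssim K\sqrt n.\tag{8}$$
Identity (1) and Bessel's inequality give, for all vectors $x,y$ and real matrices $B$,
$$\mathbf E_\alpha\langle y,M_\alpha x\rangle^2\lesssim\frac{|x|^2|y|^2}n,\qquad\mathbf E_\alpha(\operatorname{tr}M_\alpha B)^2\lesssim\frac{|B|_F^2}n.\tag{9}$$

*Step 1: Choosing the side information.* Let $V_t=tX+W_t$, where $W$ is an independent standard Brownian motion in $\mathbb R^{2n}$. Let $\mathcal F_t$ be the filtration of this observation. Denote the posterior mean, covariance and second-moment matrix of $X$ by $\hat X_t$, $C_t$ and $\Sigma_t$. They depend only on $V_t$, and the following facts are standard [15]:
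$$\frac{\partial\hat X_t}{\partial V_t}=C_t,\qquad\frac d{dt}\mathbf E\operatorname{tr}C_t=-\mathbf E|C_t|_F^2,\qquad I(X;V_t)\le\frac{nt}2.\tag{10}$$

Choose $L=n^{o(1)}$ with $K\log n=L^{o(1)}$. Put $\delta=L^{-9}$ and $t=s+\delta$, and average over $s\in[0,1/L]$.

- By (10), the average of $\mathbf E|C_s|_F^2+\mathbf E|C_t|_F^2$ is at most $2nL$.
- The quantity $\mathbf E|\hat X_t-\hat X_s|^2$ is the increment of a monotone function with values in $[0,n]$. Its average is at most $nL^{-8}$.
- The matrices $\Sigma_t/n$ are positive semidefinite, have trace one, and form a martingale. Their expected von Neumann entropy lies in $[0,\log2n]$. Its decrease from $s$ to $t$ equals the expected relative entropy of $\Sigma_t/n$ with respect to $\Sigma_s/n$. By the matrix Pinsker inequality, this is at least $\mathbf E\|\Sigma_t-\Sigma_s\|_1^2/(2n^2)$. The average decrease is at most $L^{-8}\log2n$.

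Hence some deterministic $s\le1/L$ satisfies
$$\mathbf E|C_s|_F^2+\mathbf E|C_t|_F^2\lesssim nL,\qquad\sqrt n\,\mathbf E|\hat X_t-\hat X_s|+\mathbf E\|\Sigma_t-\Sigma_s\|_1\lesssim nL^{-3}.\tag{11}$$
It follows that $\mathbf E\|C_t-C_s\|_1\lesssim nL^{-3}$. Take $V=V_s$. Then $I(X;V)=o(n)$ by (10).

*Step 2: A Stein identity.* If the posterior were Gaussian, the left side of the next inequality would vanish.

**Lemma 1.** *Let $P:\mathbb R^{2n}\to\mathbb R^{2n}$ be a polynomial map with bounded $\mathcal F_s$-measurable coefficients. Then*
$$\Big|\mathbf E\langle P(X),X-\hat X_t\rangle-\mathbf E\operatorname{tr}\big(\nabla P(X)C_t\big)\Big|^2\le n\sum_{k\ge2}\frac{\mathbf E|\nabla^kP(X)|_F^2}{k!\,\delta^k}.$$

*Proof of Lemma 1:* We have $(V_t-V_s)/\delta=X+Z/\sqrt\delta$, where $Z$ is standard Gaussian and independent of $(X,\mathcal F_s)$. Let $\tilde P=\exp(-\Delta/2\delta)P$, with $\Delta$ the Laplacian. In terms of the Hermite polynomials $\mathrm{He}_{\mathbf k}$,
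$$\tilde P(X+Z/\sqrt\delta)=\sum_{\mathbf k}\frac{\partial^{\mathbf k}P(X)}{\mathbf k!\,\delta^{|\mathbf k|/2}}\mathrm{He}_{\mathbf k}(Z)=P(X)+\frac{\nabla P(X)Z}{\sqrt\delta}+\mathcal R.\tag{12}$$
By orthogonality, $\mathbf E|\mathcal R|^2$ is the sum in the lemma. The left side of (12) is $\mathcal F_t$-measurable, hence orthogonal to $X-\hat X_t$. Gaussian integration by parts and (10) give
$$\mathbf E\langle\nabla P(X)Z,X-\hat X_t\rangle=-\sqrt\delta\,\mathbf E\operatorname{tr}(\nabla P(X)C_t).$$
Bound the term containing $\mathcal R$ by Cauchy–Schwarz, using $\mathbf E|X-\hat X_t|^2\le n$. ∎

Fix an integer $j\ge0$ and $\mathcal F_s$-measurable weights $w_\alpha\in[-1,1]$. Let
$$u_\alpha(x)=\frac{M_\alpha(x+\hat X_s)}{\sqrt n},\qquad v_\alpha(x)=\nabla Q_\alpha(x)=\frac{2M_\alpha x}{\sqrt n},$$
$$P(x)=n\,\mathbf E_\alpha\big[w_\alpha Q_\alpha(x)^ju_\alpha(x)\big].$$
From now on $u_\alpha$ and $v_\alpha$ are evaluated at $X$.

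For $k\ge2$, the tensor $\nabla^kP(X)$ is a sum of $O(1)$ terms $n\mathbf E_\alpha[c_\alpha\Theta_\alpha]$ with $|c_\alpha|\lesssim K^j$. Up to a fixed permutation of indices, $\Theta_\alpha$ is a tensor product of factors $u_\alpha$, $v_\alpha$ and $M_\alpha/\sqrt n$, each of Frobenius norm $O(1)$. We bound $\langle\Theta_\alpha,\Theta_\beta\rangle$ for independent $\alpha,\beta$.

The case $\lambda'=\pm\lambda$ has probability $O(n^{-2})$. Outside it, the inner product vanishes by (8) if a factor $M_\alpha$ is present. Otherwise $\Theta_\alpha=v_\alpha^{\otimes k}\otimes u_\alpha$. Then $|\langle v_\alpha,v_\beta\rangle|^k\lesssim K^2/n$ by (8), and $\mathbf E_\beta|\langle u_\alpha,u_\beta\rangle|\lesssim n^{-1/2}$ by (9). Therefore
$$|\nabla^kP(X)|_F^2\lesssim n^2K^{2j}\big(n^{-2}+K^2n^{-3/2}\big)\le n^{1/2+o(1)}.$$
Since $P$ has bounded degree and $1/\delta=n^{o(1)}$, Lemma 1 yields
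$$\left|\mathbf E\,w_\alpha\Big[Q_\alpha^j\langle u_\alpha,X-\hat X_t\rangle-jQ_\alpha^{j-1}\langle v_\alpha,C_tu_\alpha\rangle-Q_\alpha^j\frac{\operatorname{tr}M_\alpha C_t}{\sqrt n}\Big]\right|\le n^{-1/4+o(1)}.\tag{13}$$

*Step 3: Gaussian moments.* We simplify the three terms of (13). Each replacement below has mean absolute error $O(1/L)$. This is enough, since $|Q_\alpha|\le\sqrt2K=L^{o(1)}$.

First, with $b_\alpha=Q_\alpha(\hat X_s)$,
$$\langle u_\alpha,X-\hat X_t\rangle=Q_\alpha-b_\alpha-\langle u_\alpha,\hat X_t-\hat X_s\rangle.$$
By (9) and (11), the last term has mean absolute value $O(L^{-3})$. They also give $\mathbf E|\operatorname{tr}M_\alpha C_t|/\sqrt n\lesssim\sqrt{L/n}$.

Next, let $B$ be $C_s$ with its eigenvalues above $L^2$ set to zero. Then $\|C_s-B\|_1\le|C_s|_F^2/L^2$, so $\mathbf E\|C_t-B\|_1\lesssim n/L$. Applying (9) to each eigenvector of $C_t-B$, we may replace $\langle v_\alpha,C_tu_\alpha\rangle$ by
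$$\Gamma_\alpha=\langle v_\alpha,Bu_\alpha\rangle=\tfrac2n\langle X,M_\alpha BM_\alpha(X+\hat X_s)\rangle.$$

Finally we replace $\Gamma_\alpha$ by $\bar\Gamma_\alpha=\mathbf E[\Gamma_\alpha|\mathcal F_s,\alpha]$. As a quadratic polynomial in $X$, it has first and second derivatives of Frobenius norm $O(L^2/\sqrt n)$. By (12), it has an $\mathcal F_t$-measurable estimate with mean-square error $n^{-1+o(1)}$. So it is at least that close to $\mathbf E[\Gamma_\alpha|\mathcal F_t,\alpha]$. Since $\|M_\alpha BM_\alpha\|\le2L^2$, (11) shows that this conditional mean differs from $\bar\Gamma_\alpha$ by $O(L^2\cdot L^{-3})$ in mean.

Let $a_j=\mathbf E[Q_\alpha^j|\mathcal F_s,\alpha]$. Choose $w_\alpha$ to be the sign of the expression inside the absolute value below. Then (13) becomes
$$\mathbf E\big|a_{j+1}-b_\alpha a_j-j\bar\Gamma_\alpha a_{j-1}\big|\le L^{-1+o(1)}.\tag{14}$$
The cases $j=0,1$ give $\mathbf E|a_1-b_\alpha|\to0$ and $\mathbf E|\sigma_\alpha^2-\bar\Gamma_\alpha|\to0$. The pair $(a_1,\sigma_\alpha^2)$ is tight, because $\mathbf Ea_2\le1$ by (1). Now (14) is the recursion for Gaussian moments. By induction, each $a_j$ differs from the $j$th moment of $\mathcal N(a_1,\sigma_\alpha^2)$ by $o(1)$ in probability. The method of moments proves property 1.

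*Step 4: The variances.* Define a Hermitian matrix $B'$ by $x^*B'x=\langle x,Bx\rangle+\langle ix,B(ix)\rangle$. Let $f(\lambda)=(T_\lambda X)^*B'(T_\lambda X)/n$. Then $\langle v_\alpha,Bv_\alpha\rangle\lesssim f(\lambda)+f(-\lambda)$.

Expand $B'=\sum_\mu c_\mu T_\mu$. Here $|c_0|\lesssim1$ and $\sum|c_\mu|^2\lesssim|C_s|_F^2/n$. Conjugation by $T_\lambda$ multiplies the different $T_\mu$ by distinct characters of $\lambda$. Hence
$$\frac1{n^2}\sum_\lambda f(\lambda)^2=\frac1n\sum_\mu|c_\mu|^2|A_\mu(X)|^2\lesssim1+\frac{K^2|C_s|_F^2}{n^2}.$$
Thus $\mathbf E\langle v_\alpha,Bv_\alpha\rangle^2\lesssim1$. Also $\mathbf E\langle u_\alpha,Bu_\alpha\rangle\lesssim1$ by (9). The Cauchy–Schwarz and Hölder inequalities give
$$\mathbf E|\bar\Gamma_\alpha|^{4/3}\le\mathbf E|\Gamma_\alpha|^{4/3}\le\big(\mathbf E\langle v_\alpha,Bv_\alpha\rangle^2\big)^{1/3}\big(\mathbf E\langle u_\alpha,Bu_\alpha\rangle\big)^{2/3}\lesssim1.$$
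Since $\mathbf E|\sigma_\alpha^2-\bar\Gamma_\alpha|\to0$, property 2 follows.

Lastly, the average of $\sigma_\alpha^2$ over $\zeta$ is $\operatorname{Var}(A_\lambda|V)$, and $A_0$ is constant. So (1) gives
$$\mathbf E_\alpha\sigma_\alpha^2=\frac{n^2-\big|\mathbf E[XX^*|V]\big|_F^2}{n^2-1}.$$
Here $|\mathbf E[XX^*|V]|_F=nq+O(|C_s|_F)$, and (11) proves property 3. ∎

## V. Examples

### A. The Gaussian Channel

Let $Y=\sqrt\rho X+Z$ with $Z\sim\mathcal{CN}(0,1)$, and allow all complex inputs.

**Corollary 1.** *For every $\rho>0$ and $0\le D\le1$,*
$$C(D)=\log\Big(1+\rho\big(1-\sqrt{1-D}\big)\Big).$$

*Proof:* Bounds (6) and (7) do not use finiteness of $\mathcal X$. The converse follows from them and from $I(X;Y|U)\le\log(1+\rho\,\mathbf E\operatorname{Var}(X|U))$. For achievability, take $q=\sqrt{1-D}$ and $X=\sqrt q\,U+\sqrt{1-q}\,G$. Here $U$ is a uniform sign, and $G$ is an independent, finitely valued, zero-mean, unit-power approximation of $\mathcal{CN}(0,1)$. Apply Theorem 1. ∎

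Lowering the effective sidelobe power by 3 dB thus costs 5.33 dB of signal-to-noise ratio. Reserving a fraction $\sqrt{1-D}$ of the symbols for pilots of the same power as the data gives only $(1-\sqrt{1-D})\log(1+\rho)$. Unlike the function in [1], this $C(D)$ is not concave, since its slope is infinite at $D=1$.

### B. The Binary Symmetric Channel

Let $\mathcal X=\{-1,1\}$, with crossover probability $p\le1/2$, and let $H_2$ be the binary entropy function. Then, for $0\le D\le1$,
$$C(D)=H_2\Big(\frac{1-(1-2p)(1-D)^{1/4}}2\Big)-H_2(p).$$
Indeed, $H_2((1-z)/2)=\log2-\sum_{k\ge1}z^{2k}/(2k(2k-1))$ is concave and decreasing in $z^2$. So it is optimal to take $\mathbf E[X|U]=\pm(1-D)^{1/4}$ with equal probabilities.

For $p=0$ the formula gives the exponential size of the largest thumbtack family of binary sequences with distortion $D$. At $D=1/2$ it is $0.40$ bit per symbol, compared with $0.29$ bit for dedicated pilots.

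## VI. Extension to the Peak Sidelobe

We now measure a code by $K_n$, the largest value of $K(x)$ over its codewords. Alltop's sequence has $K=1$.

**Theorem 3.** *Consider reliable codes of rate $R>0$ with codeword energies $n(1+o(1))$.*

1. *On every finite-input channel, $\liminf K_n^2/\log n>0$.*
2. *On the Gaussian channel,*
$$\liminf_{n\to\infty}\frac{K_n^2}{\log n}\ge\left(\frac{(e^R-1)^2}{\rho\,e^R}\right)^2.$$
3. *On the Gaussian channel, every $R<\log(1+\rho)$ is attained with $\limsup K_n^2/\log n\le1$.*

As $R$ approaches capacity, the best constant therefore lies between $(\rho/(1+\rho))^2$ and $1$. A union bound for unshaped Gaussian codewords gives only $2$. A related logarithmic law, for peak-to-average power ratio, is due to Polyanskiy and Wu [18].

The lower bounds use the following lemma. It is proved in the Appendix, along with part 3.

**Lemma 2.** *Let $g\sim\mathcal{CN}(0,I_n)$ and $c>0$. Then*
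$$\mathbf E\sup\big\{|g^*x|^2:\ |x|^2=n,\ K(x)^2\le c\log n\big\}\le(\sqrt c+o(1))\,n^2.$$

*Proof of parts 1 and 2:* Suppose that $K_n^2\le c\log n$ along a subsequence. We convert Lemma 2 into a bound on estimation error; see [19] for a related link between Gaussian width and mean-square error.

Observe $t\mathbf X+W_t$, where the coordinates of $W_t$ are now complex Brownian motions of variance $t$. Let $\hat{\mathbf X}_t$ be the posterior mean and $\varepsilon(t)=\mathbf E|\mathbf X-\hat{\mathbf X}_t|^2/n$. The innovation $\tilde W_t=W_t+\int_0^t(\mathbf X-\hat{\mathbf X}_u)\,du$ is again a Brownian motion. For real $h$ with $\int_0^{t_0}h^2=1$, the vector $g=\int_0^{t_0}h\,d\tilde W$ is therefore $\mathcal{CN}(0,I_n)$, and
$$\mathbf E\operatorname{Re}g^*\mathbf X=n\int_0^{t_0}h\,\varepsilon\,dt.$$
Taking $h$ proportional to $\varepsilon$, Lemma 2 gives
$$\int_0^{t_0}\varepsilon(t)^2dt\le\sqrt c+o(1)\quad\text{for every }t_0.\tag{15}$$

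For part 1, take $t_0=c^{1/4}$. Since $\varepsilon$ is nonincreasing, $\varepsilon(t_0)\le c^{1/8}+o(1)$. The observation up to time $t_0$ carries at most $n(t_0+o(1))$ nats. Rounding $\hat{\mathbf X}_{t_0}$ to $\mathcal X$ has average symbol error probability $O(\varepsilon(t_0))$. By Fano's inequality, $\limsup H(\mathbf X)/n$ is at most a quantity that tends to zero with $c$. This excludes small $c$.

For part 2, let $I=\frac1nI(\mathbf X;\mathbf Y)\ge R-o(1)$. By the relation between mutual information and mean-square error [20], $I=\int_0^\rho\varepsilon$. We use the single-crossing argument of [21]. Define $a$ by $1+a\rho=e^I$ and put $\varepsilon_0(t)=a/(1+at)$. This function has the same integral as $\varepsilon$ on $[0,\rho]$.

In the present normalization, (10) and Cauchy–Schwarz give $\varepsilon'\le-\varepsilon^2$. So $1/\varepsilon-1/\varepsilon_0$ is nondecreasing, and $\varepsilon-\varepsilon_0$ can change sign only from positive to negative. As $\varepsilon_0$ decreases, $\int_0^\rho\varepsilon_0(\varepsilon-\varepsilon_0)\ge0$. Hence
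$$\int_0^\rho\varepsilon^2\ge\int_0^\rho\varepsilon_0^2=\frac{(e^I-1)^2}{\rho\,e^I}.$$
The right side increases with $I$, so (15) completes the proof. ∎

## VII. Conclusions

A constraint on the sidelobe tail of the full ambiguity function reduces to a lower bound on pilot power. Among thumbtack codes, nothing improves on superimposing data on a deterministic radar waveform. Any positive rate also costs a factor of order $\log n$ in peak sidelobe power.

The results concern the periodic ambiguity function over the whole plane, at prime lengths. Under a peak constraint we have found the order of the sidelobe and its constant at capacity for high signal-to-noise ratio, but not the whole tradeoff curve. That curve, aperiodic waveforms, and smaller delay-Doppler regions are not settled here.

## Appendix

### A. A Moment Bound

Let $g\sim\mathcal{CN}(0,I_n)$ and $G_\lambda=g^*T_\lambda g/\sqrt n$, and let $G\sim\mathcal{CN}(0,1)$. The Hanson–Wright inequality [22] states that, for an absolute constant $c_0>0$,
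$$\Pr\big[|g^*Bg-\operatorname{tr}B|>y\big]\le4\exp\big(-c_0\min(y^2/|B|_F^2,\ y/\|B\|)\big).$$
So the event $\mathcal E=\{\max_{\lambda\ne0}|G_\lambda|\le\log n\}$ has probability tending to one.

Fix $0<\gamma<2$, and put
$$\ell=\sqrt{\gamma\log n},\qquad p=\Pr[|G|>\ell]=n^{-\gamma},\qquad S=n^2p.$$
Let $\chi$ be a fixed smooth nondecreasing function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. With $\chi_0(z)=1-\chi(|z|-\log n)$, define
$$\varphi(z)=z\,\chi(|z|-\ell)\,\chi_0(z),\qquad\psi(z)=\varphi(z)-\kappa z\chi_0(z),$$
where $\kappa$ is chosen so that $\mathbf E\psi(G)\bar G=0$. Both $\kappa$ and $\mathbf E|\varphi(G)|$ equal $n^{-\gamma+o(1)}$, and $\mathbf E|\varphi(G)|\le\kappa/\ell$. Write $\psi_\lambda=\psi(G_\lambda)$.

**Lemma 3.** *Fix $d$. Suppose that nonzero cells $\lambda_1,\dots,\lambda_d$ fall into $b$ classes under $\lambda\sim-\lambda$, and that $u$ of these classes occur exactly once in the list. Then, uniformly, and also with any factors conjugated,*
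$$\Big|\mathbf E\prod_{j=1}^d\psi_{\lambda_j}\Big|\le n^{o(1)}p^b\,n^{-u/2}.$$
*Moreover $\mathbf E|\varphi(G_\lambda)|=(1+o(1))\mathbf E|\varphi(G)|$, uniformly in $\lambda\ne0$.*

*Proof:* Choose representatives $\mu_1,\dots,\mu_b$. Up to a constant phase, the product is $\prod_jf_j(G_{\mu_j})$, where each $f_j$ is a product of copies of $\psi$ and $\bar\psi$.

For $\xi\in\mathbb C^b=\mathbb R^{2b}$, let $H=\frac12\sum_j(\bar\xi_jT_{\mu_j}+\xi_jT_{\mu_j}^*)$. Then $\operatorname{tr}H=0$, $\operatorname{tr}H^2=n|\xi|^2/2$ and $\|H\|\lesssim|\xi|$. For $|\xi|\lesssim n^{1/6}$, the joint characteristic function of the $G_{\mu_j}$ is
$$\det(I-iH/\sqrt n)^{-1}=e^{-|\xi|^2/4}\exp\Big(\sum_{k\ge3}\frac{i^k\operatorname{tr}H^k}{k\,n^{k/2}}\Big).$$
The last factor extends to a bounded analytic function of the $2b$ coordinates on a polydisc of radius $n^{1/6}$. By Cauchy's estimates, for each fixed $J$ the characteristic function equals
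$$e^{-|\xi|^2/4}\sum_{|\mathbf k|<J}c_{\mathbf k}(i\xi)^{\mathbf k}+O\big((|\xi|/n^{1/6})^J\big),\qquad c_0=1,\quad|c_{\mathbf k}|\lesssim n^{-|\mathbf k|/6}.$$
This also holds for larger real $\xi$, because a characteristic function is bounded by one.

Each $f_j$ is supported in a disc of radius $1+\log n$, and its derivatives of each order are bounded by powers of $\log n$. Fourier inversion therefore gives
$$\mathbf E\prod_jf_j(G_{\mu_j})=\sum_{|\mathbf k|<J}c_{\mathbf k}\prod_j\mathbf E\,\partial^{\mathbf k_j}f_j(G)+O(n^{-J/6+o(1)}).$$
Every expectation on the right is at most $pn^{o(1)}$ in modulus, since $\psi(z)=-\kappa z$ for $|z|\le\ell$.

For a class that occurs once, the expectation vanishes when $|\mathbf k_j|\le2$. Orders 0 and 2 vanish because $\psi$ is odd. Order 1 vanishes because $\mathbf E\psi(G)\bar G=\mathbf E\psi(G)G=0$. Hence every surviving term has $|\mathbf k|\ge3u$. Taking $J$ large proves the first claim. The same expansion for the smooth function $|\varphi|$ proves the second. ∎

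Define the Hermitian matrix $\Psi=\sum_{\lambda\ne0}\psi_\lambda T_\lambda^*$. For even $d$,
$$\mathbf E\|\Psi\|^d\le\mathbf E\operatorname{tr}\Psi^d\le n\sum_{\lambda_1+\dots+\lambda_d=0}\Big|\mathbf E\prod_j\psi_{\lambda_j}\Big|.$$
There are $O(n^{2b})$ tuples with $b$ classes. If $u\ge1$, the linear constraint reduces this to $O(n^{2b-2})$. Since $b\le u+(d-u)/2$, we have $S^bn^{-u/2}\le(S/\sqrt n)^uS^{(d-u)/2}$. Lemma 3 thus gives
$$\mathbf E\|\Psi\|^d\le n^{o(1)}\Big(nS^{d/2}+n^{-1}\max\big(S/\sqrt n,\sqrt S\big)^d\Big).\tag{16}$$

### B. Proof of Lemma 2

Take $\gamma<1$ and an even $d\ge4/(1-\gamma)$. Then (16) is at most $n^{-1+o(1)}(S/\sqrt n)^d$. Hence $\sqrt n\,\mathbf E\|\Psi\|=o(\kappa n^2)$.

On $\mathcal E$ we have $\kappa G_\lambda=\varphi(G_\lambda)-\psi_\lambda$ for all $\lambda\neq0$. For every $x$ with $|x|^2=n$, identity (1) then gives
$$\kappa\big(|g^*x|^2-|g|^2\big)=\kappa\sum_{\lambda\ne0}G_\lambda\overline{A_\lambda(x)}\le K(x)\sum_{\lambda\ne0}|\varphi(G_\lambda)|+\sqrt n\,\|\Psi\|.$$
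Divide by $\kappa$, take the supremum over $K(x)^2\le c\log n$, and take expectations. By Lemma 3, the first term on the right contributes at most $(1+o(1))n^2\sqrt{c/\gamma}$. The terms containing $|g|^2$ and $\Psi$ contribute $o(n^2)$. So does the complement of $\mathcal E$, since $|g^*x|^2\le n|g|^2$. Let $\gamma\uparrow1$. ∎

### C. Proof of Theorem 3, Part 3

Take $1<\gamma<2$ and $\eta=(\gamma-1)/4$, so that $\sqrt S=n^{1/2-2\eta}$. We first show that, with probability tending to one,
$$\|\Psi\|\le n^{1/2-\eta},\qquad\max_{\mu\ne0}|\operatorname{tr}(T_\mu\Psi^2)|\le n^{3/2-\eta}.\tag{17}$$
The first bound follows from (16) with $d$ large.

For the second, $\operatorname{tr}(T_\mu\Psi^2)/n$ is a sum over $\lambda\neq0,\mu$ of $\psi_\lambda\psi_{\mu-\lambda}$ times fixed phases. The term with $2\lambda=\mu$ is $O(\log^2n)$; remove it. Expand the $d$th absolute moment of the rest, for even $d$, as a sum over $\lambda_1,\dots,\lambda_d$. Join two indices when their sets $\{\pm\lambda_j,\pm(\mu-\lambda_j)\}$ meet.

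Each connected component can be chosen in $O(n^2)$ ways and contains at least one class. In the bound of Lemma 3, it therefore contributes a factor $O(S)$. An isolated index has two classes that occur once, so it contributes $O(S/n)=O(1)$. At most $d/2$ components are not isolated. The moment is thus at most $n^{o(1)}S^{d/2}$. Markov's inequality with $d$ large and a union bound over $\mu$ prove (17).

We now cancel the large sidelobes by a small perturbation. Let $g'$ be an independent copy of $g$, let $\epsilon=1/\log n$, and put
$$x=g+Ng',\qquad N=\epsilon I-\frac{\Psi}{2\epsilon\sqrt n}.$$
Condition on a $g$ that satisfies $\mathcal E$, (17) and $|g|^2=n(1+o(1))$. Then $\|N\|\le2\epsilon$. For $\lambda\ne0$ we have $\operatorname{tr}(T_\lambda\Psi)=n\psi_\lambda$, so the conditional mean of $x^*T_\lambda x/\sqrt n$ is
$$G_\lambda+\frac{\operatorname{tr}(T_\lambda N^2)}{\sqrt n}=G_\lambda-\psi_\lambda+\frac{\operatorname{tr}(T_\lambda\Psi^2)}{4\epsilon^2n^{3/2}}.$$
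By the definition of $\psi$ and (17), its modulus is at most $\ell+1+o(1)$.

The fluctuation about this mean has a Gaussian part of variance $O(\epsilon^2)$ and a centered quadratic part with matrix $NT_\lambda N/\sqrt n$. By the Gaussian tail bound and the Hanson–Wright inequality, both are $o(1)$ for all $\lambda$, with probability tending to one. Hence, with probability tending to one,
$$|x-g|^2=o(n),\qquad K(x)^2\le(\gamma+o(1))\log n.\tag{18}$$

Draw an independent pair $(g_m,x_m)$ for each message $m$, and transmit $x_m$. Decode to the unique $m$ with $|\mathbf Y-\sqrt\rho\,g_m|^2\le n(1+\eta')$, for a small $\eta'>0$. By (18), the true message passes this test and $|\mathbf Y|^2/n\to1+\rho$, with probability tending to one. Given such a $\mathbf Y$, any other message passes with probability at most $\exp(-n(\log(1+\rho)-\eta'-o(1)))$, as for an ordinary Gaussian codebook.

Every rate below capacity is therefore achievable. Delete the vanishing fraction of codewords that violate (18) or the energy condition, and let $\gamma\downarrow1$ along a diagonal sequence. ∎
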